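\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{The accuracy of the Chebyshev--Sylvester method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the least relative error in Chebyshev-type bounds for the primes built from $n$ floor functions is $n^{-1+o(1)}$, with or without Sylvester's iteration. With denominators at most $N$ and no iteration, the least error is $N^{\Theta-1+o(1)}$, where $\Theta$ is the supremum of the real parts of the zeros of the zeta function. The iteration lowers this to at most $N^{-5/6+o(1)}$.
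\end{abstract}

\maketitle

We find how close to $1$ the constant $A=-\sum_k a_k(\log k)/k$ can be for an inequality
$$\sum_k a_k\fl{x/k}\leq 1\quad\text{for all }x\geq 0,\qquad\text{where }\sum_k \frac{a_k}{k}=0.$$
Such an inequality proves that $\psi(x)\geq (A-o(1))x$, and this is Chebyshev's method of counting primes. If the sum has $n$ terms, then the least possible error $1-A$ is $1/n$, up to a power of $\log n$ (Theorem \ref{terms}). The same is true of Chebyshev's upper bound for $\psi(x)$.

Bounding the size of the denominators $k$, instead of their number, leads to a different answer. For $k\leq N$ the least error is $N^{\Theta-1+o(1)}$, where $\Theta$ is the supremum of the real parts of the zeros of $\zeta(s)$. For $\sum|a_k|\leq L$ it is $L^{1-1/\Theta+o(1)}$ (Theorem \ref{zeros}). The Riemann hypothesis is therefore equivalent to a statement about the values of a sequence of finite linear programs.

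Sylvester strengthened the method by feeding its conclusions back into it. We prove that this gains at most a power of $\log n$ when there are $n$ terms, but gains a power of $N$ when the denominators are at most $N$ (Theorem \ref{sylvester}).

Chebyshev's five terms place $\psi(x)/x$ between $0.921$ and $1.106$ for large $x$ \cite{Chebyshev}. Sylvester reached $0.956$ and $1.045$ \cite{Sylvester}, and Costa Pereira reduced the error to $1/531$ \cite{CP}; see \cite{Diamond,Gantumur} for surveys. Diamond and Erd\H{o}s proved that the M\"obius function, truncated far enough out, gives an arbitrarily small error \cite{DE}. Maximizing $A$ has recently been taken up as a problem for computer search \cite{GGTW}, for instance with at most $2000$ terms, bounded coefficients, and the inequality tested at sample points \cite[Appendix A.8]{BKPZ}.

We know of no earlier result in which the error decays like a power of $n$ or $N$, and of no earlier lower bound of that form. Like Diamond and Erd\H{o}s, we use the prime number theorem in our constructions, so they do not give a new proof of it.

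\section{Floor function inequalities with few terms}
\label{sectionterms}

This section treats inequalities with a given number of terms (Theorem \ref{terms}). The two propositions that lead up to the theorem are also used later.

A \emph{floor sum} is a finite sum $E(x)=\sum_{k\geq 1}a_k\fl{x/k}$ with real coefficients. It depends only on $\fl{x}$ and vanishes on $[0,1)$. Its \emph{denominators} are the $k$ with $a_k\neq 0$, its \emph{length} is $\|E\|=\sum|a_k|$, and its \emph{slope} is $\sum a_k/k$. We call $E$ \emph{balanced} if the slope is zero. In that case $E$ is a combination of dilated sawtooth functions,
\begin{equation}\label{saw}
E(x)=-\sum_k a_k\{x/k\},
\end{equation}
so it is periodic and $|E|\leq\|E\|$. By Stirling's formula, a balanced sum satisfies
\begin{equation}\label{cheb}
\sum_m\Lambda(m)E(x/m)=\sum_k a_k\log\bigl(\fl{x/k}!\bigr)=A(E)x+O_E(\log x),
\end{equation}
where $A(E)=-\sum a_k(\log k)/k$. It also satisfies
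\begin{equation}\label{mellin}
\int_1^\infty E(x)x^{-s-1}\,dx=\frac{\zeta(s)}{s}\sum_k a_kk^{-s}\qquad(\re s>0),
\end{equation}
by termwise integration for $\re s>1$ and analytic continuation. At $s=1$ this gives $A(E)=\int_1^\infty E(x)x^{-2}\,dx$.

Let $\chi_q$ be the indicator function of $[1,q)$. Chebyshev's argument uses two kinds of balanced sums.
\begin{itemize}
\item A \emph{minorant} satisfies $E\leq\chi_\infty$ on $[0,\infty)$. Its \emph{error} is $\delta=1-A(E)$, and \eqref{cheb} gives $\liminf\psi(x)/x\geq 1-\delta$.
\item A \emph{majorant} satisfies $E\geq\chi_q$ on $[0,\infty)$ for a specified integer $q\geq 2$. Its \emph{error} is $\delta=\frac{q}{q-1}A(E)-1$. Here \eqref{cheb} bounds $\psi(x)-\psi(x/q)$, and telescoping gives $\limsup\psi(x)/x\leq 1+\delta$.
\end{itemize}
Chebyshev's sum $\fl{x}-\fl{x/2}-\fl{x/3}-\fl{x/5}+\fl{x/30}$ is of both kinds, with $q=6$. To treat the two kinds together, put $q=\infty$ for a minorant, and write $G=|E-\chi_q|$. Then
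\begin{equation}\label{error}
\int_1^\infty\frac{G(x)}{x^2}\,dx=\sum_{m\geq 1}\frac{G(m)}{m(m+1)}=\Bigl(1-\frac1q\Bigr)\delta\leq\delta.
\end{equation}

The obvious way to choose the coefficients is to truncate the identity
\begin{equation}\label{mobius}
\sum_k\mu(k)\fl{x/k}=1\qquad(x\geq 1).
\end{equation}
But the weight $x^{-2}$ in \eqref{error} tolerates a deviation that grows with $x$, and so many consecutive values of $\mu$ can be merged into one term. We first carry out this merging, with no concern for balance or signs. Write $M(x)=\sum_{k\leq x}\mu(k)$.

\begin{proposition}\label{merge}
Let $0<\eta<1$, and let $k_0\geq 0$ be an integer. For $i\geq 1$, let $k_i$ be the least integer $k>k_{i-1}$ with $|M(k)-M(k_{i-1})|>\eta k$, the sequence ending if there is none. Put $b_i=M(k_i)-M(k_{i-1})$.
\begin{itemize}
\item[(i)] For $K\geq 1$, at most $1+\eta^{-1}\log K$ of the numbers $k_1,k_2,\dots$ lie in $[1,K]$.
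\item[(ii)] For all $x\geq 1$,
$$\biggl|\sum_{k>k_0}\mu(k)\fl{x/k}-\sum_{i\geq 1}b_i\fl{x/k_i}\biggr|\leq\eta x(1+\log x).$$
\end{itemize}
\end{proposition}

\begin{proof}
We have $k_i-k_{i-1}\geq|b_i|>\eta k_i$. Hence $k_i>e^\eta k_{i-1}$, which gives (i).

For (ii), let $D(y)=\sum_{k_0<k\leq y}\mu(k)-\sum_{i\geq 1,\,k_i\leq y}b_i$. This is zero for $y<k_0$. Otherwise it equals $M(\fl y)-M(k_i)$, where $k_i$ is the last member of the sequence not exceeding $y$. Thus $|D(y)|\leq\eta y$. The difference to be estimated is $\sum_{j\leq x}D(x/j)$, and (ii) follows.
\end{proof}

The next step is to pass from an approximation on a finite range to an inequality valid for all $x$. The period of a balanced sum may be exponentially larger than its denominators. We get around this by using a few more sawtooth functions to test whether $x$ is congruent to one small integer modulo all the denominators at once.

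\begin{proposition}\label{extend}
Let $r$, $d$ and $K\geq 2$ be positive integers with $d\mid K$. Let $E_1$ be a floor sum with integer coefficients, $n\geq 1$ terms, length $L$ and denominators at most $K$, such that
\begin{equation}\label{finite}
|E_1(x)-1|\leq x/d\qquad(1\leq x\leq K).
\end{equation}
Put $W=K/d+LK^{1/r}$. Then there are a minorant and a majorant with integer coefficients, each having $O(n)$ terms, denominators $O(K^{1+1/r})$, length $O(WK^{1/r})$ and error $O(WK^{-1}\log K)$. The implied constants depend only on $r$.
\end{proposition}

\begin{proof}
For $1\leq i\leq r$, let $\ell_i$ be the least power of the $i$th prime that is at least $(2K)^{1/r}$. Put $Q=\ell_1\cdots\ell_r$, so that $\ell_i\ll K^{1/r}$ and $2K\leq Q\ll K$. Write $E_1=\sum_{k\in S}a_k\fl{x/k}$, where $|S|=n\leq L$. For $k\in S$, let $m_k=k\lceil K/k\rceil$, which lies in $[K,2K)$.

We first balance $E_1$ without changing it on $[0,K)$. For any integer $z$, partial fractions give $z/Q=c_0+\sum_{i=1}^r c_i/\ell_i$, with integers $0\leq c_i<\ell_i$ for $i\geq1$ and $|c_0|\leq|z|/Q+r$. The floor sum
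$$C_{m,z}(x)=c_0\fl{x/m}+\sum_{i=1}^r c_i\fl{x/(m\ell_i)}$$
has slope $z/(mQ)$ and length $O(K^{1/r}+|z|/Q)$. For $k\in S$, let $z_k\in[0,m_k)$ be the residue of the integer $a_kQm_k/k$ modulo $m_k$, and set
$$f_k(x)=a_k\fl{x/k}-C_{m_k,z_k}(x).$$
The slope of $f_k$ lies in $Q^{-1}\Z$, and its denominators divide $m_kQ$.

Let $s_1$ be the slope of $E_1$, and let $s$ be the slope of $\sum_{k\in S}f_k$. Since $|E_1(K)-s_1K|\leq L$, we have $K|s_1|\leq L+1+K/d$. Also $|s-s_1|\leq n/Q$, so $K|s|\ll W$. The number $z_0=sKQ$ is an integer. Put
$$f_0=-C_{K,z_0},\qquad E_0=f_0+\sum_{k\in S}f_k,\qquad w=\|f_0\|+\sum_{k\in S}\|f_k\|.$$
Then $E_0$ is balanced, it agrees with $E_1$ on $[0,K)$, and $w\ll W$.

Now define the balanced sums
\begin{align*}
T_m(x)&=\sum_{i=1}^r\bigl(\fl{x/m}-\ell_i\fl{x/(m\ell_i)}\bigr),\\
B(x)&=\Bigl(\fl{x/d}-\frac Kd\fl{x/K}\Bigr)+wT_K(x)+\sum_{k\in S}\|f_k\|\,T_{m_k}(x).
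\end{align*}
The $i$th summand of $T_m$ is the residue of $\fl{x/m}$ modulo $\ell_i$, and the first bracket in $B$ is the residue of $\fl{x/d}$ modulo $K/d$. All of these are nonnegative integers. We claim that
\begin{equation}\label{sandwich}
E_0-B\leq\chi_\infty\quad\text{and}\quad E_0+B\geq\chi_K\qquad\text{on }[0,\infty).
\end{equation}

It suffices to check this at an integer $x\geq 0$. Let $u\in[0,Q)$ be the residue of $x$ modulo $Q$. If $m<2K$ and $T_m(x)=0$, then $Q$ divides $\fl{x/m}$. Thus $x=mQt+v$ for integers $t$ and $0\leq v<m<Q$, which forces $v=u$. In other words, for $m<2K$,
\begin{equation}\label{test}
T_m(x)=0\quad\Longrightarrow\quad x\equiv u\pmod{mQ}\ \text{ and }\ u<m.
\end{equation}

{\bf Case 1:} $T_K(x)\geq 1$. Then $x\geq K$ and $|E_0(x)|\leq w\leq B(x)$, so \eqref{sandwich} holds.

{\bf Case 2:} $T_K(x)=0$. By \eqref{test}, we have $u<K$, and the first bracket in $B(x)$ equals $\fl{u/d}$. Since $E_0(u)=E_1(u)$ is an integer, \eqref{finite} gives
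$$|E_0(u)-\chi_\infty(u)|\leq\fl{u/d}.$$
Expand $E_0(x)-E_0(u)$ by \eqref{saw}, keeping the terms of each $f_k$ together. By \eqref{test}, the terms of $f_0$ contribute zero, and so do those of $f_k$ if $T_{m_k}(x)=0$. The terms of any other $f_k$ contribute at most $\|f_k\|$ in absolute value. Hence
$$|E_0(x)-\chi_\infty(u)|\leq B(x).$$
We have $u\leq x$, with equality if $x<K$. So $\chi_K(x)\leq\chi_\infty(u)\leq\chi_\infty(x)$, and \eqref{sandwich} follows.

The sums $E_0\pm B$ have the required number of terms, denominators and length. By \eqref{sandwich}, $A(E_0-B)\leq 1$ and $A(E_0+B)\geq 1-1/K$. These two constants differ by $2A(B)$, so both errors are $O(A(B)+1/K)$. Finally, $A(T_m)=(\log Q)/m$, and therefore
\[A(B)\leq\frac{\log(K/d)}{d}+\frac{2w\log Q}{K}\ll\frac{W\log K}{K}.\qedhere\]
\end{proof}

\begin{theorem}\label{terms}
Let $n$ be a positive integer.
\begin{itemize}
\item[(i)] If $n$ is large, there are a minorant and a majorant with integer coefficients, at most $n$ terms, and error
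$$O\biggl(\frac{(\log n)^5\log\log n}{n}\biggr).$$
\item[(ii)] Every minorant or majorant with at most $n$ terms has error at least $1/(144n)$.
\end{itemize}
\end{theorem}

Because the coefficients in (i) are integers, the inequalities are divisibility statements about the factorial ratio $\prod_k(\fl{x/k}!)^{a_k}$, just as in Chebyshev's work. For a majorant, for example, this ratio is an integer divisible by every prime in $(x/q,x]$.

\begin{proof}
For (i) we use the prime number theorem in Walfisz's form \cite{Walfisz}: for some $c>0$,
\begin{equation}\label{pnt}
M(x)\ll x\exp\bigl(-c(\log x)^{3/5}(\log\log x)^{-1/5}\bigr).
\end{equation}
Let $\eta$ be small, and apply Proposition \ref{merge} with $k_0=0$. We have $\eta k_i<2\max_{y\leq k_i}|M(y)|$ for $i\geq1$. So \eqref{pnt} shows that every $k_i$ is at most $Y$, where
$$\log Y=C(\log\eta^{-1})^{5/3}(\log\log\eta^{-1})^{1/3}$$
for a suitable constant $C$. The sum $E_1=\sum_ib_i\fl{x/k_i}$ has $O(\eta^{-1}\log Y)$ terms and length $L\leq Y$.

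Let $K$ be the least power of $2$ with $K\geq(Y/\eta)^2$, and let
\begin{equation}\label{d}
d=\text{the largest power of $2$ with }d\eta(1+\log K)\leq 1.
\end{equation}
Then $d\mid K$, and \eqref{finite} holds by \eqref{mobius} and Proposition \ref{merge}(ii). Apply Proposition \ref{extend} with $r=2$. Here $W/K\leq 1/d+\eta\ll\eta\log Y$. We obtain sums with $O(\eta^{-1}\log Y)$ terms and error $O(\eta(\log Y)^2)$. Taking $\eta=C'n^{-1}(\log n)^{5/3}(\log\log n)^{1/3}$ with $C'$ large proves (i).

For (ii), note that $E(m)-E(m-1)=\sum_{k\mid m}a_k$, and so
$$a_k=\sum_{m\mid k}\mu(k/m)\bigl(E(m)-E(m-1)\bigr).$$
Suppose that $q\nmid k$, which is no restriction when $q=\infty$. Replacing $E$ by $\chi_q$ on the right then gives $\mu(k)$. Since $G(0)=0$, it follows from \eqref{error} that
$$\sum_{k\leq X,\ q\nmid k}|a_k-\mu(k)|\leq\sum_{m\leq X}\frac Xm\bigl(G(m)+G(m-1)\bigr)\leq 2X\sum_{m\leq X}\frac{G(m)}m\leq 2X(X+1)\delta.$$
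Take $X=8n$. As $\sum_pp^{-2}<\frac12$, there are at least $4n$ squarefree $k\leq X$. At least half of them are not divisible by $q$, because $k\mapsto k/q$ maps the squarefree multiples of $q$ injectively to squarefree non-multiples. Among these, at least $n$ have $a_k=0$. Hence $n\leq 16n(8n+1)\delta$, which gives (ii).
\end{proof}

\section{Small denominators and the zeros of the zeta function}
\label{sectionzeros}

The sums in Theorem \ref{terms} have few terms, but some of their denominators and coefficients are large. When these are bounded, the least error is governed by the number $\Theta\in[\frac12,1]$.

\begin{theorem}\label{zeros}
Let $\Theta$ be the supremum of the real parts of the zeros of $\zeta(s)$.
\begin{itemize}
\item[(i)] Suppose that $\Theta<1$, and let $\varepsilon>0$. For all large $N$, there are a minorant and a majorant with integer coefficients, denominators at most $N$, length at most $N^{\Theta+\varepsilon}$, at most $N^{1-\Theta+\varepsilon}$ terms, and error at most $N^{\Theta-1+\varepsilon}$.
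\item[(ii)] Let $\rho$ be a zero of $\zeta(s)$ with real part $\beta\geq\frac12$. Let $E$ be a minorant or majorant with error $\delta$, denominators at most $N$, and $|E|\leq H$. Then, with an absolute constant $c>0$,
\begin{equation}\label{lower}
\delta\geq\frac{c}{|\rho|}N^{\beta-1}\qquad\text{and}\qquad\delta\geq\frac{c}{|\rho|^2}(1+H)^{1-1/\beta}.
\end{equation}
\end{itemize}
\end{theorem}

We may take $H=\|E\|$ in (ii). Consequently the least error is $N^{\Theta-1+o(1)}$ for denominators at most $N$, and $L^{1-1/\Theta+o(1)}$ for length at most $L$. This also holds if $\Theta=1$, since Chebyshev's sum then supplies the upper bounds. In particular, the least error for denominators at most $N$ is always $\gg N^{-1/2}$, and it is $N^{-1/2+o(1)}$ if and only if the Riemann hypothesis is true. For a given error, the sums in (i) are nearly optimal in number of terms, length and size of denominators simultaneously.

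The nearest earlier result is the Nyman--Beurling criterion \cite{Beurling}, in B\'aez-Duarte's form \cite{BD}. It characterizes the Riemann hypothesis by $L^2$ approximation with the functions $\{x/k\}$, with no sign condition. Evaluating \eqref{mellin} at a zero, as we do below, is the argument for the easy half of that criterion.

\begin{proof}
We start with (i). Fix $\theta\in(\Theta,1)$. In the notation of Proposition \ref{merge}, with any $\eta$ and $k_0$, put
$$V(y)=\sum_{i\geq 1:\ y<k_i\leq 2y}|b_i|\qquad(y\geq\tfrac12).$$
If this sum has $R$ terms, then $V(y)\geq R\eta y$. The $b_i$ are sums of $\mu$ over disjoint intervals in $[1,2y]$, so Lemma \ref{variation} below gives $V(y)\ll R^{1/2}y^\theta$. Eliminating $R$, we find that
\begin{equation}\label{V}
V(y)\ll_\theta y^{2\theta-1}/\eta.
\end{equation}

Let $K$ be a large power of $2$, take $k_0=0$ and $\eta=K^{\theta-1}$, and define $d$ by \eqref{d}. The sum $E_1=\sum_{k_i\leq K}b_i\fl{x/k_i}$ satisfies \eqref{finite}. Summing \eqref{V} over dyadic $y$ shows that its length is $O(K^{2\theta-1}/\eta)=O(K^\theta)$. So $W\ll K^{\theta+1/r}$ in Proposition \ref{extend}. The resulting sums have $O(K^{1-\theta}\log K)$ terms, denominators $O(K^{1+1/r})$, length $O(K^{\theta+2/r})$ and error $O(K^{\theta-1+1/r}\log K)$. To obtain (i), choose $\theta$ close to $\Theta$, then $r$ large, and then $K\asymp N^{r/(r+1)}$ so that the denominators are at most $N$.

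We turn to (ii). By \eqref{mellin}, $\int_1^\infty E(x)x^{-\rho-1}\,dx=0$. Therefore
\begin{equation}\label{detect}
\int_1^\infty G(x)x^{-\beta-1}\,dx\geq\biggl|\int_1^qx^{-\rho-1}\,dx\biggr|\geq\frac{1-2^{-1/2}}{|\rho|}\geq\frac1{4|\rho|}.
\end{equation}
For any $X>0$, the range $x\leq X$ contributes at most $X^{1-\beta}\delta$ to the left side, by \eqref{error}. The range $x>X$ contributes at most $2(1+H)X^{-\beta}$. Choosing $X=(1+H)/\delta$ gives $1/(4|\rho|)\leq 3(1+H)^{1-\beta}\delta^\beta$. This implies the second bound in \eqref{lower}.

For the first bound we need to control the tail without reference to $H$. Let $P=1-E$ for a minorant and $P=E$ for a majorant. By periodicity, $P\geq 0$ on all of $\R$. On $[1,\infty)$ we have $G\leq P\leq 1+G$. Let $\overline P$ be the mean of $P$ over a period.

We use the Fej\'er kernel and a minorant due to Selberg (see \cite{Vaaler}):
$$\Phi(x)=\Bigl(\frac{\sin\pi x}{\pi x}\Bigr)^2,\qquad\Phi_-(x)=\frac{\Phi(x)}{1-x^2}.$$
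We have $\Phi\geq 4/\pi^2$ on $[-\frac12,\frac12]$, and the product formula for the sine gives $\Phi_-\leq 1_{[-1,1]}$. The Fourier transforms of these functions are $1-|t|$ and $1-|t|+\frac1{2\pi}\sin 2\pi|t|$ for $|t|\leq 1$, and both vanish for $|t|\geq 1$. By \eqref{saw}, $P$ is a sum of functions with periods at most $N$, so it has no nonzero frequency in $(-1/N,1/N)$. Hence, for every real $v$,
$$\int_\R P(x)\Phi(x/N-v)\,dx=\int_\R P(x)\Phi_-(x/N-v)\,dx=N\overline P.$$
Since $P\geq0$, every interval $I$ of length $N$ therefore satisfies
$$\frac4{\pi^2}\int_IP\leq N\overline P\leq\int_0^{2N}P\leq 2N+4N^2\delta\ll N^2\delta.$$
The last step uses $\delta\geq 1/(144N)$, from Theorem \ref{terms}(ii). It follows that
$$\int_N^\infty G(x)x^{-\beta-1}\,dx\ll N^2\delta\sum_{j\geq 1}(jN)^{-\beta-1}\ll N^{1-\beta}\delta.$$
The left side of \eqref{detect} is thus $O(N^{1-\beta}\delta)$, which proves the first bound.
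\end{proof}

\begin{remark}
A recent preprint \cite{OpenAI} announces that $\Theta\leq\frac78$. Granting this, Theorem \ref{zeros}(i) gives error $N^{-1/8+\varepsilon}$. One can then also take $\log Y\ll\log\eta^{-1}$ in the proof of Theorem \ref{terms}(i), which improves the error there to $O((\log n)^3/n)$. None of our theorems depends on that preprint.
\end{remark}

\begin{lemma}\label{variation}
Let $\Theta<\theta<1$. If $I_1,\dots,I_R$ are disjoint nonempty intervals of integers in $[1,y]$, then
$$\sum_{j=1}^R\biggl|\sum_{k\in I_j}\mu(k)\biggr|\ll_\theta R^{1/2}y^\theta.$$
\end{lemma}

\begin{proof}
Fix $\sigma\in(\Theta,\theta)$ and put $\varepsilon=(\theta-\sigma)/3$. We use Littlewood's bound
$$1/\zeta(s)\ll(2+|\operatorname{Im}s|)^\varepsilon\qquad(\re s\geq\sigma).$$
See \cite[Theorem 14.2]{Titchmarsh} for $\Theta=\frac12$; the same proof is written out for all $\Theta<1$ in \cite[Lemma 5.5]{Daniels}.

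For $k\in I_j$, let $e(k)$ be the sign of the sum of $\mu$ over $I_j$, and put $e(k)=0$ for all other $k\geq1$. Let $g$ be the continuous function that vanishes on $(-\infty,-1]$, equals $e(k)$ at $\log k$, and is linear between these nodes. Then $|g|\leq 1$, and $g$ is supported in $[-1,\log(y+1)]$. The total variations of $g$ and $g'$ are $O(R)$ and $O(Ry)$.

Put $\tilde g(s)=\int g(u)e^{su}\,du$. Two integrations by parts give $\tilde g(s)\ll Ry^{1+\re s}|s|^{-2}$ for $\sigma\leq\re s\leq 2$. We may therefore apply Laplace inversion on the line $\re s=2$ and move the contour. This shows that the quantity to be bounded is
$$\sum_k\mu(k)e(k)=\frac1{2\pi}\int_\R\frac{\tilde g(\sigma+it)}{\zeta(\sigma+it)}\,dt.$$
The range $|t|\geq y^3$ contributes $O(y^\sigma)$, because $R\leq y$. So does the range $|t|\leq 1$, because $\tilde g(\sigma+it)\ll y^\sigma$.

For the remaining range, let $\varphi(u)=g(u)e^{\sigma u}$. This function is $O(y^\sigma)$ and has total variation $O(Ry^\sigma)$. Hence
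$$\int_\R|\varphi(u+1/T)-\varphi(u)|^2\,du\ll Ry^{2\sigma}/T.$$
We have $|e^{it/T}-1|\gg 1$ for $T\leq|t|\leq 2T$. Plancherel's theorem and the Cauchy--Schwarz inequality now give
$$\int_{T\leq|t|\leq 2T}|\tilde g(\sigma+it)|\,dt\ll R^{1/2}y^\sigma.$$
Multiplying by $T^\varepsilon$ and summing over dyadic $T\in[1,y^3]$ gives $O(R^{1/2}y^{\sigma+3\varepsilon})$, as required.
\end{proof}

\section{The effect of Sylvester's iteration}
\label{sectionsylvester}

Sylvester's refinement applies to balanced sums that need not be minorants or majorants \cite{Sylvester,Gantumur}. We now measure how much it gains (Theorem \ref{sylvester}).

Suppose that a compact interval $I$ is known to contain all limit points of $\psi(x)/x$. Let $E$ be balanced, and let $F(x)=\sum_{j\leq x}c_j$ be a step function with $c_1>0$ and only finitely many nonzero $c_j$. If $F\leq E$ on $[1,\infty)$, then \eqref{cheb} gives $\sum_jc_j\psi(x/j)\leq A(E)x+o(x)$. Hence
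\begin{equation}\label{up}
\limsup_{x\to\infty}\frac{\psi(x)}x\leq\frac1{c_1}\biggl(A(E)-\sum_{j\geq 2}\min_{t\in I}\frac{c_jt}j\biggr).
\end{equation}
If instead $F\geq E$, then
\begin{equation}\label{down}
\liminf_{x\to\infty}\frac{\psi(x)}x\geq\frac1{c_1}\biggl(A(E)-\sum_{j\geq 2}\max_{t\in I}\frac{c_jt}j\biggr).
\end{equation}
A \emph{Sylvester step} replaces an endpoint of $I$ by the corresponding bound, if that is an improvement. We start from $I=[0,2]$, and allow any choice of $F$ at each step.

This includes the method of section \ref{sectionterms}. For a minorant, take $F=\chi_\infty$. For a majorant, take $F=\chi_q$ and iterate, which gives $1+\delta$ in the limit. Our example here will be the balanced sum of Diamond and Erd\H{o}s \cite{DE},
$$E_N(x)=\sum_{k\leq N}\mu(k)\fl{x/k}-Ns_N\fl{x/N},\qquad s_N=\sum_{k\leq N}\frac{\mu(k)}k.$$

\begin{theorem}\label{sylvester}
Let $\kappa=\max(\frac56,\,2-2\Theta)$.
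\begin{itemize}
\item[(i)] Let $\varepsilon>0$. For all large $N$, finitely many Sylvester steps with $E=E_N$ lead to a subinterval of $[1-N^{-\kappa+\varepsilon},1+N^{-\kappa+\varepsilon}]$.
\item[(ii)] Let $n\geq 2$, and let $S$ be a set of at most $n$ positive integers. Any interval reached by Sylvester steps, using any balanced sums with denominators in $S$, contains both points
$$1\pm\frac c{n(\log n)^2},$$
where $c>0$ is an absolute constant.
\end{itemize}
\end{theorem}

By (ii) and Theorem \ref{terms}(i), the least error with $n$ terms is still $n^{-1+o(1)}$. By (i), the iteration unconditionally passes the barrier $N^{-1/2}$ of Theorem \ref{zeros}. On the Riemann hypothesis $\kappa=1$, and then $E_N$ is optimal up to a factor $N^{o(1)}$. We have not been able to prove (i) with $\kappa=1$ unconditionally.

\begin{proof}
For (i), we may assume that $\varepsilon<1$. Apply Proposition \ref{merge} with $k_0=N$ and $\eta=N^{-\kappa+\varepsilon/2}$. We claim that
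\begin{equation}\label{small}
\sum_{i\geq 1}\frac{|b_i|}{k_i}\ll(\log N)^{-2}.
\end{equation}
The left side is at most the sum of $V(y)/y$ over $y=N,2N,4N,\dots$. If $\kappa=2-2\Theta$, then \eqref{V} with $\theta=\Theta+\varepsilon/8$ bounds this by $O(N^{2\theta-2}/\eta)=O(N^{-\varepsilon/4})$.

If $\kappa=\frac56$, we use a theorem of Ramachandra \cite{Ramachandra}: for fixed $\varepsilon',C>0$,
\begin{equation}\label{ram}
\int_y^{2y}|M(x+h)-M(x)|^2\,dx\ll\frac{h^2y}{(\log y)^C}\qquad(y^{1/6+\varepsilon'}\leq h\leq y).
\end{equation}
Let $y\geq N$ and $h=\eta y/2$, so that $h\geq\frac12y^{1/6+\varepsilon/2}$. At integers $x$, the average $M_h(x)=h^{-1}\int_x^{x+h}M$ differs from $M(x)$ by at most $h/2$. If $y\leq k_{i-1}<k_i\leq 2y$, then $|b_i|>2h$, and therefore
$$|b_i|\leq 2|M_h(k_i)-M_h(k_{i-1})|\leq\frac2h\int_{k_{i-1}}^{k_i}|M(x+h)-M(x)|\,dx.$$
By \eqref{ram} and the Cauchy--Schwarz inequality, these $i$ contribute $O(y(\log y)^{-3})$ to $V(y)$. There is at most one other term in $V(y)$, and it satisfies the same bound by \eqref{pnt}. Summing over dyadic $y$ proves \eqref{small}.

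Put $K=N^2$ and $\lambda=\eta(1+\log K)$. For $1\leq x<K$, define
$$F^\pm(x)=1-\sum_{i\geq 1}b_i\fl{x/k_i}-Ns_N\fl{x/N}\pm\lambda\fl x,$$
and for $x\geq K$ put $F^\pm(x)=\pm 2N$. The prime number theorem \eqref{pnt} gives $s_N\ll(\log N)^{-2}$, so $|E_N|\leq 2N$. Together with \eqref{mobius} and Proposition \ref{merge}(ii), applied at $\fl x$, this shows that $F^-\leq E_N\leq F^+$.

Let $c_j$ be the jumps of either $F^+$ or $F^-$. For large $N$ we have $c_1=1\pm\lambda\geq\frac12$, and by \eqref{small},
$$\sum_{j\geq 2}\frac{|c_j|}j\leq\biggl(\sum_i\frac{|b_i|}{k_i}+|s_N|+\lambda\biggr)(1+\log K)+\frac{4N+2\lambda K}K\leq\frac14.$$
Here the last fraction in the middle accounts for the jump at $K$. Moreover, $\sum_{j\geq 1}c_j/j=\int_1^\infty F^\pm(x)x^{-2}\,dx$ differs from $A(E_N)$ by at most
$$\omega=\int_1^\infty\frac{F^+(x)-F^-(x)}{x^2}\,dx\leq 2\lambda\log K+\frac4N\ll\eta(\log N)^2.$$
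So if $I\subset[1-\Delta,1+\Delta]$, then the steps \eqref{up} and \eqref{down} allow us to replace $\Delta$ by $2\omega+\Delta/2$. After finitely many repetitions $\Delta\leq 5\omega$, which proves (i).

For (ii) we use the duality principle of linear programming: we test the inequalities against a positive measure under which each available sawtooth function has a prescribed integral. A certificate of this kind is used for the dilates $x\mapsto kx$ of the sawtooth function in \cite{ETTW}.

Let $X$ and $f$ be given by Lemma \ref{parity} below, and put $\Delta=1/(2X+1)$. It suffices to show that a Sylvester step preserves the property $I\supset[1-\Delta,1+\Delta]$. Define
$$y_j=\frac{1+\Delta f(j)}j\qquad(j\geq1).$$
This sequence is nonincreasing, since $(1-\Delta)/j\geq(1+\Delta)/(j+1)$ for $j\leq X$ and $y_j=1/j$ for $j>X$. If $E=\sum_{k\in S}a_k\fl{x/k}$ is balanced, summation by parts gives
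$$\sum_{j\geq 1}E(j)(y_j-y_{j+1})=\sum_{j\geq 1}\frac{E(j)}{j(j+1)}+\Delta\sum_{k\in S}a_k\sum_{j:\ k\mid j}\frac{f(j)}j=A(E).$$
Now suppose that $F\leq E$. Since $y_1=1+\Delta$ and $jy_j\in I$ for all $j$, we have
$$A(E)\geq\sum_jF(j)(y_j-y_{j+1})=\sum_jc_jy_j\geq c_1(1+\Delta)+\sum_{j\geq 2}\min_{t\in I}\frac{c_jt}j.$$
So the right side of \eqref{up} is at least $1+\Delta$. If $F\geq E$, the same argument with $-f$ in place of $f$ shows that the right side of \eqref{down} is at most $1-\Delta$.
\end{proof}

The function $f$ that remains to be constructed has the sign of $\mu$. It plays the role that the Liouville function plays in Selberg's example for the parity problem of sieve theory, except that the cancellation here has to be exact.

\begin{lemma}\label{parity}
Let $n\geq 2$, and let $S$ be a set of at most $n$ positive integers. There are an integer $X\ll n(\log n)^2$ and a function $f$ from the positive integers to $[-1,1]$, vanishing beyond $X$, such that $f(1)=1$ and
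$$\sum_{j:\ k\mid j}\frac{f(j)}j=0\qquad\text{for all }k\in S.$$
\end{lemma}

\begin{proof}
It is enough to find a random squarefree integer $\xi\in[1,X]\setminus S$ such that
\begin{equation}\label{divisible}
\PP(j\text{ divides }\xi)\leq 1/j\qquad\text{for all }j\geq 1.
\end{equation}
Indeed, $f(j)=j\mu(j)\PP(j\text{ divides }\xi)$ then satisfies $|f|\leq 1$ and $f(1)=1$. For squarefree $\xi$, the sum of $\mu(j)$ over the $j$ with $k\mid j\mid\xi$ vanishes unless $\xi=k$. Taking expectations gives the required identities.

Let $Z=\lceil Cn(\log n)^2\rceil$ for a large absolute constant $C$, and put $X=2Z$. Choose $u$ uniformly from $\{1,\dots,Z\}$, and write $u=\xi_0v^2$ with $\xi_0$ squarefree. Since $\xi_0$ divides $u$, it satisfies \eqref{divisible}. Also $\PP(\xi_0=k)\leq(kZ)^{-1/2}$, and so
$$\PP(\xi_0\in S)\leq 2\sqrt{n/Z}\leq\frac2{\sqrt C\log n}.$$

Let $\mathcal P$ be the set of primes in $(Z,2Z]$ that are not in $S$. By Chebyshev's bounds, $(Z,2Z]$ contains $\gg Z/\log Z$ primes. We have $\log Z\ll(\log C)(\log n)$, so for large $C$ at least half of these primes lie in $\mathcal P$. Thus $\sum_{p\in\mathcal P}1/p\gg 1/((\log C)(\log n))$, and for large $C$ we get
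\begin{equation}\label{room}
\sum_{p\in\mathcal P}\frac1p\geq\PP(\xi_0\in S).
\end{equation}

Let $\xi=\xi_0$ if $\xi_0\notin S$. Otherwise let $\xi$ be a prime $p\in\mathcal P$, chosen with probability proportional to $1/p$. This replacement cannot increase the left side of \eqref{divisible} for $j\leq Z$. For $j>Z$, the left side vanishes unless $j\in\mathcal P$, and then it is at most $1/j$ by \eqref{room}.
\end{proof}

\end{document}
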